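\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\mathrm{Scal}_g}
\newcommand{\Ric}{\mathrm{Ric}_g}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{teor}{Theorem}[section]
\newtheorem{coro}[teor]{Corollary}
\newtheorem{lema}{Lemma}[section]

\title{The optimal power in $L^p$-Riemannian\\ Gagliardo--Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge2$, $1<p<\infty$ and $0<q<r<p^*$, and let $K$ be the best Euclidean Gagliardo--Nirenberg constant. We find all powers $\tau$, endpoints included, for which
\[
\|u\|_r^{\tau/\theta}\le\big(K^\tau\|\nabla u\|_p^\tau+B\|u\|_p^\tau\big)\|u\|_q^{\tau(1-\theta)/\theta}
\]
holds on every closed Riemannian $n$-manifold, with $B$ depending on the manifold. Earlier results required $\tau\le\min\{p,2\}$. In particular, the power $\tau=p$ is valid on all closed manifolds if and only if either $p\le2$, or $n<3p-2$ and $q(n+2-p)>p(n+2)$. For the remaining parameters with $p\le4$, it is valid exactly when the scalar curvature is nonpositive. This criterion can fail for $p>4$. We also show that the set of valid powers can change on passing to a finite cover.
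\end{abstract}

\section{Introduction and the main results}

A sharp Euclidean inequality of Sobolev type usually survives on a compact manifold, with the same leading constant, once a lower order term is added. Whether it does depends on the power to which the norms are raised, and on the curvature. For the Sobolev inequality this question goes back to Aubin \cite{Au}; see \cite{DH} for an account. Here we study it for the whole subcritical Gagliardo--Nirenberg family.

Let $n\ge2$ and $1<p<\infty$. Put $p^*=\frac{np}{n-p}$ and $p_*=\frac{p(n-1)}{n-p}$ if $p<n$, and $p^*=p_*=\infty$ otherwise. Throughout, $0<q<r<p^*$ and
\[
\frac1r=\theta\Big(\frac1p-\frac1n\Big)+\frac{1-\theta}q,\qquad N(u)=\|u\|_r^{1/\theta}\|u\|_q^{1-1/\theta}.
\]
The Euclidean Gagliardo--Nirenberg inequality is
\begin{equation}\label{GN}
N(f)\le K\|\nabla f\|_p ,
\end{equation}
where $K=K(n,p,q,r)$ is the best constant (see \cite{BCLS} for $q<1$). Explicit values of $K$ are known only for special families, such as that of \cite{DD}, and we do not need them.

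Let $(M,g)$ be a closed Riemannian $n$-manifold, that is, smooth, compact, connected and without boundary. We call $\tau>0$ \emph{admissible} if there is a constant $B$ such that
\begin{equation}\label{I}
N(u)^\tau\le K^\tau\|\nabla u\|_p^\tau+B\|u\|_p^\tau\qquad\text{for all }u\in W^{1,p}(M)\setminus\{0\}.\tag{$I_\tau$}
\end{equation}
Concentrating functions show that $K$ cannot be lowered. The inequality gets stronger as $\tau$ grows, so the set $\cA(M)$ of admissible powers is an interval. The usual optimal $L^p$-Riemannian Gagliardo--Nirenberg inequality is $(I_p)$.

After work of Humbert \cite{Hu} and Brouttelande \cite{Br} for $p=2$, Ceccon and Montenegro \cite{CM} proved $(I_p)$ for $1<p\le2$ and $q\ge1$, when either $r>p$, or $r=p$ and $q\ge p^2/2$. They also showed that $(I_p)$ fails, in the family of \cite{DD}, if $p>\max\{2,2q/3\}$ and $\Scal$ is positive somewhere. The range was enlarged in \cite{CM2}, by Chen and Sun \cite{CS} for $2<p<r$, and by Ceccon and Dur\'an \cite{CD} for $r\le p<n$. Alves and Ceccon \cite{AC} treated the Moser inequality. All these validity results have $\tau\le\min\{p,2\}$, the power reached for the Sobolev inequality by Aubin and Li \cite{AL} and Druet \cite{D2}. In the Sobolev case $r=p^*$, which we do not treat, the influence of scalar curvature and the thresholds $n=3p-2$ and $p=4$ appear in \cite{D1,AL,D3,DH}. Zhou and Zou \cite{ZZ} recently classified the admissible Sobolev powers on the round sphere, and the exponent $n/p$ below occurs in their work.

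Our answer involves two exponents, neither of which depends on $r$:
\[
\begin{array}{c|c|c|c}
 & q\le p & p<q\le p_* & q>p_*\\ \hline
\beta & \infty & \frac{pq}{q-p}-n & \frac{n-p}{p-1}\rule{0pt}{12pt}\\[3pt]
\gamma & \infty & \max\{p,\beta\} & \max\{p,\frac np,\frac n{q-1}\}
\end{array}
\]
The number $\beta$ is the rate at which the energy of a Euclidean extremal decays at infinity. The number $\gamma$ measures what a function gains from the finiteness of the volume. For $\kappa>1$ define
\[
\frac1{\tau_\kappa}=\max\Big\{\frac1\gamma,\ \frac1\kappa-\Big(\frac1\beta-\frac1p\Big)_+\Big\}.
\]
Let $T_\kappa=(0,\tau_\kappa]$, except in the following three borderline cases, where $T_\kappa=(0,\tau_\kappa)$:
\[
\text{(E1) }\beta=\kappa<p;\qquad \text{(E2) }\beta=\kappa>p,\ q<p_*;\qquad \text{(E3) }\kappa<\beta<p,\ q=p_*.
\]
For instance, $\tau_2=\min\{2,\gamma\}$ if $p\le2$. If $p>2$, then $\tau_2$ equals $2$ for $\beta\ge p$, equals $(\frac12+\frac1p-\frac1\beta)^{-1}$ for $2\le\beta\le p$, and equals $p$ for $\beta\le2$.

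\begin{teor}\label{valid}
Let $(M,g)$ be closed, $1<p<\infty$ and $0<q<r<p^*$.
\begin{itemize}
\item[(a)] Every $\tau\in T_2$ is admissible.
\item[(b)] If $\Scal\le0$, every $\tau\in T_4$ is admissible.
\item[(c)] If $\Scal<0$, or if the Euclidean isoperimetric inequality holds in all small balls of $M$, every finite $\tau\le\gamma$ is admissible.
\end{itemize}
\end{teor}

None of these three ranges can be enlarged, for (b) when $n\ge3$.

\begin{teor}\label{sharp}
\begin{itemize}
\item[(a)] Suppose that $\Scal>0$ somewhere. If $p<q\le p_*$ and $\beta<2$, suppose also that $\Ric\ge0$. Then $\cA(M)=T_2$. In particular, $\cA(\mathbb S^n)=T_2$ for all parameters.
\item[(b)] If $n\ge3$, every $\tau\notin T_4$ fails on some closed scalar-flat $n$-manifold.
\item[(c)] If $\Ric\ge0$, no $\tau>\gamma$ is admissible.
\end{itemize}
\end{teor}

From the definitions, $p\in T_\kappa$ if and only if $p\le\kappa$ or $\beta<\kappa$. Also, $\beta<2$ if and only if $n<3p-2$ and $q(n+2-p)>p(n+2)$. The two theorems therefore give the following answer for the inequality of \cite{CM}.

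\begin{coro}\label{cor}
If $p\le2$ or $\beta<2$, then $(I_p)$ holds on every closed manifold. Suppose instead that $p>2$ and $\beta\ge2$.
\begin{itemize}
\item[(a)] If $p\le4$ or $\beta<4$, then $(I_p)$ holds if and only if $\Scal\le0$.
\item[(b)] If $p>4$ and $\beta\ge4$, then $(I_p)$ holds when $\max\Scal<0$ and fails when $\max\Scal>0$. For $n\ge3$ it holds on flat tori and fails on some other scalar-flat manifolds.
\end{itemize}
\end{coro}

We do not classify the manifolds with $\max\Scal=0$ in case (b). The corollary shows that scalar curvature alone cannot do so. The hypothesis of Theorem \ref{valid}(c) also covers nonpositive sectional curvature, by the Cartan--Hadamard inequality for small volumes announced in \cite{ADNR}. We make no use of that result.

In the range singled out in Theorem \ref{sharp}(a), a different phenomenon occurs: the admissible powers are not determined by the local geometry.

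\begin{teor}\label{global}
Let $n=2$, $p<q<p_*$ and $\beta<2$ (for example $p=2$ and $q>4$). Let $M$ be a closed orientable hyperbolic surface. Then $\cA(M)=(0,\gamma]$ if the systole of $M$ is small enough, and $\cA(M)=(0,\infty)$ if it is large enough.
\end{teor}

Since surface groups are residually finite, every surface of the first kind has a finite cover of the second kind.

The proofs in \cite{CM,CS,CD} rest on a blow-up analysis of minimizers. We symmetrize instead, using the isoperimetric profile at small volumes, an idea used for Sobolev inequalities in \cite{Au,MNQ,MQ}. The main new ingredient is Lemma \ref{tail}. It bounds the tail of a radial function from both sides, with an error linear in its Gagliardo--Nirenberg deficit. The barriers used there follow the classical decay rates for $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=u^{q-1}$ (see \cite{Ve}). No uniqueness or nondegeneracy of extremals is needed.

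Finally, there is a consequence for the second best constant
\[
B_\tau=\sup\{N(u)^\tau-K^\tau\|\nabla u\|_p^\tau:\ \|u\|_p=1\},
\]
which is positive because constants are competitors. If some $\tau'>\tau$ is admissible, the expression in braces has nonpositive upper limit as $\|\nabla u\|_p\to\infty$. Maximizing sequences are then bounded in $W^{1,p}(M)$, and $B_\tau$ is attained by Rellich's theorem. Thus extremal functions exist for every $\tau<\tau_2$; compare \cite{CD}. This includes $\tau=p$ whenever $p<\min\{2,\beta\}$.

\section{Proof of Theorem \ref{valid}}

Let $B_\rho\subset\R^n$ be the ball of radius $\rho$ about the origin, and $\omega_n=|B_1|$. Radial functions are also written as functions of the radius. We will use two facts about the exponents.
\begin{itemize}
\item We have $p\le\gamma\le\max\{p,\beta\}$. The second inequality is strict exactly when $q>p_*$ and $\beta>p$, and then $\gamma=\max\{\frac np,\frac n{q-1}\}$. Indeed, for $q>p_*$ we have $\frac n{q-1}<\beta$ and $\frac np=\frac1p\,p+\frac{p-1}p\,\beta$.
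\item If $\beta\le\kappa$, then $\tau_\kappa=\gamma$.
\end{itemize}

\step{First step: the isoperimetric profile.}
Let $I_M(v)$ be the least perimeter enclosing volume $v$, and put $j(\rho)=I_M(\omega_n\rho^n)/(n\omega_n\rho^{n-1})$. For small $\rho$,
\begin{equation}\label{profile}
j(\rho)\ge1-\frac{\max\Scal}{2n(n+2)}\rho^2-C\rho^4 .
\end{equation}
This expansion is due to Druet \cite{D4} and Nardulli \cite{Na}. The order of the remainder matters here, so we recall why it holds.

By Gray's formula \cite{Gr}, a geodesic ball of radius $s$ has volume
\begin{equation}\label{gray}
\omega_ns^n\Big(1-\frac{\Scal}{6(n+2)}s^2+\frac{8|\Ric|^2-3|\mathrm{Rm}_g|^2+5\Scal^2-18\Delta\Scal}{360(n+2)(n+4)}s^4+O(s^6)\Big).
\end{equation}
Its isoperimetric ratio, normalized to be $1$ for Euclidean balls, is therefore $1-\frac{\Scal}{2n(n+2)}s^2+O(s^4)$.

Isoperimetric regions of small volume, dilated to unit size, converge in $C^2$ to a round ball \cite{MJ,Na}. Take normal coordinates at the centre of mass of such a region, and dilate them so that its Euclidean volume is $\omega_n$. The region becomes $\{|y|<1+\xi(y/|y|)\}$ with $\xi$ small in $C^2$. The metric is Euclidean up to $O(\rho^2)$ in $C^1$, and the Euclidean barycentre is $O(\rho^2)$.

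Fuglede's theorem \cite{Fu} states that such a set, if its barycentre is $0$, has Euclidean ratio at least $1+c\|\xi\|_{H^1}^2$. After a translation of size $O(\rho^2)$, it gives $1+c\|\xi\|_{H^1}^2-C\rho^4$ in our case. The differences between Riemannian and Euclidean perimeter and volume change by $O(\rho^2\|\xi\|_{H^1})$ when $\xi$ is replaced by $0$. So the Riemannian ratio of the region is at least that of the geodesic ball, times
\[
(1+c\|\xi\|_{H^1}^2-C\rho^4)(1-C\rho^2\|\xi\|_{H^1})\ge1-C\rho^4 .
\]
This proves \eqref{profile}.

Say that $(P_\kappa)$ holds if $j(\rho)\ge1-C\rho^\kappa$ for small $\rho$. Then $(P_2)$ always holds, and $(P_4)$ holds if $\Scal\le0$. Under either hypothesis of (c) we have $j\ge1$ near $0$, so $(P_\kappa)$ holds for every $\kappa$. It is thus enough to prove, for $\kappa>1$, that
\begin{equation}\label{goal}
(P_\kappa)\quad\Longrightarrow\quad T_\kappa\subset\cA(M).
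\end{equation}
Since $\tau_\kappa$ is continuous in $\kappa$, cases (E1) and (E2) follow from the others by lowering $\kappa$ slightly. We exclude them for the rest of this section.

If $q>p$, put $\bar q=q$. If $q\le p$, fix $\bar q\in(p,p_*)$ so close to $p$ that $\frac{p\bar q}{\bar q-p}-n>\max\{p,\kappa\}$, and from now on compute $\beta$ and $\gamma$ with $\bar q$ in place of $q$. This does not change $T_\kappa=(0,\kappa]$.

\step{Second step: tails of radial functions.}
Set $\mu=\frac p{r\theta}$, $\nu=\frac{p(1-\theta)}{q\theta}$ and $\sigma=\frac\mu{1+\nu}$. Since $\mu=1+\nu-\frac pn$, we have $0<\sigma<1$. For $u\ge0$, on $\R^n$ or on a manifold, let
\[
E(u)=\int|\nabla u|^p,\qquad V(u)=\nu\int u^q-(1+\nu)\Big(\int u^r\Big)^\sigma,\qquad D(u)=K^pE(u)+V(u).
\]
The weighted arithmetic--geometric mean inequality gives
\begin{equation}\label{AG}
D(u)\ge(1+\nu)\Big(\int u^r\Big)^\sigma\Big[\Big(\frac{K\|\nabla u\|_p}{N(u)}\Big)^{\frac p{1+\nu}}-1\Big].
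\end{equation}
In particular $D\ge0$ on $\R^n$.

Fix $a\in(0,1)$. Let $\cC$ be the class of radial nonincreasing $f\ge0$ on $\R^n$ with
\[
E(f)<\infty,\qquad \int f^q\le1,\qquad\int f^r\le1,\qquad f(a)\ge a .
\]
In this step, constants depend only on $n,p,q,r,\bar q,a$.

There is $h\in(0,1)$ with the following property. If $0\le f_1\le f_2$, $f_1\ge a$ on $B_a$, and $f_2\le h$ wherever $f_1\ne f_2$, then
\begin{equation}\label{lower}
V(f_2)-V(f_1)\ge\frac\nu2\int(f_2^q-f_1^q)\ge c\int(f_2^{\bar q}-f_1^{\bar q}).
\end{equation}
Indeed, $\int f_1^r\ge\omega_na^{n+r}$. By concavity, $(\int f^r)^\sigma$ therefore changes by at most $C\int(f_2^r-f_1^r)\le Ch^{r-q}\int(f_2^q-f_1^q)$. Fix $\rho_0\ge2$ with $(\omega_n\rho_0^n)^{-1/q}\le h$, so that $f(\rho_0)\le h$ for all $f\in\cC$.

For $f\in\cC$ and $\ell\ge\rho_0$, let $f_\ell$ equal $f$ on $B_\ell$ and $\min\{f,f(\ell)(2-|x|/\ell)_+\}$ outside. By \eqref{lower},
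\begin{equation}\label{cut}
D(f_\ell)+K^p\int_{|x|>2\ell}|\nabla f|^p\le D(f)+C\ell^{n-p}f(\ell)^p .
\end{equation}

We now define the barrier $W$ through its flux $\psi=\rho^{n-1}|W'|^{p-1}$:
\[
\psi(\rho)=\begin{cases}\rho^{\,n-p(\bar q-1)/(\bar q-p)},&\bar q<p_*,\\ (\log(2+\rho))^{-(p-1)/(q-p)},&q=p_*,\\ 1+\rho^{\,n-\beta(q-1)},&q>p_*,\end{cases}
\qquad W(\rho)=\int_\rho^\infty\big(s^{1-n}\psi(s)\big)^{\frac1{p-1}}ds .
\]
In the three cases $W$ is comparable to $\rho^{-p/(\bar q-p)}$, to $\rho^{-\beta}(\log(2+\rho))^{-1/(q-p)}$, and to $\rho^{-\beta}$. Put $\Theta(\rho)=\rho^{n-p}W(\rho)^p$. Direct computation gives, for $\rho\ge a$,
\begin{equation}\label{W}
\rho|W'|\asymp W,\qquad-\psi'\asymp\rho^{n-1}W^{\bar q-1},\qquad\psi W\asymp\int_{|x|>\rho}|\nabla W|^p\asymp\Theta(\rho),
\end{equation}
\begin{equation}\label{Theta}
\Theta(\rho)\asymp\rho^{-\beta}\ \ (q\ne p_*),\qquad\Theta(\rho)\asymp(\rho\log(2+\rho))^{-\beta}\ \ (q=p_*).
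\end{equation}
Moreover $W\in L^{\bar q}(\R^n\setminus B_a)$.

\begin{lema}\label{tail}
There are $C$ and $k>1$ such that, for all $f\in\cC$ and $\rho\ge2\rho_0$,
\begin{equation}\label{ta}
\rho^{n-p}f(\rho)^p+\int_{|x|>\rho}|\nabla f|^p\le C\big(D(f)+\Theta(\rho)\big).
\end{equation}
If $q>p$, then also
\begin{align}
\Theta(\rho)&\le C\big(D(f)+\rho^{n-p}f(\rho)^p\big),\label{tb}\\
\Theta(\rho)&\le C\Big(D(f)+\int_{\rho<|x|<k\rho}|\nabla f|^p\Big).\label{tc}
\end{align}
\end{lema}

\begin{proof}
Let $Z=AW$ with $A>0$, and put
\[
b=|f'|^p-|Z'|^p-p|Z'|^{p-1}(|f'|-|Z'|)\ge0 .
\]
Let $\Sigma\subset\{|x|>a\}$ be an open radial set on which $f-Z$ has one sign, with $f=Z$ on $\partial\Sigma$. Since $\psi$ is bounded and $f-Z\to0$ at infinity, integration by parts gives
\begin{equation}\label{ibp}
\int_\Sigma\big(|\nabla f|^p-|\nabla Z|^p\big)=\int_\Sigma b+pA^{p-1}\int_\Sigma|x|^{1-n}\psi'\,(f-Z).
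\end{equation}
Write $\tilde f$ for the function equal to $Z$ on $\Sigma$ and to $f$ elsewhere.

\emph{Proof of \eqref{ta}.} Take $A$ large, with $Z(\rho_0)\ge h$, and let $\Sigma=\{|x|>\rho_0,\ f>Z\}$. Then $\tilde f\in\cC$. By \eqref{W}, the last term of \eqref{ibp} is at least $-CA^{p-1}\int_\Sigma W^{\bar q-1}(f-Z)$. By \eqref{lower},
\[
V(f)-V(\tilde f)\ge cA^{\bar q-1}\int_\Sigma W^{\bar q-1}(f-Z)+c\int_\Sigma(f-Z)^{\bar q}.
\]
As $\bar q>p$, we can fix $A$ so large that
\begin{equation}\label{super}
D(f)\ge D(\tilde f)+K^p\int_\Sigma b+c\int_\Sigma(f-Z)^{\bar q}.
\end{equation}
Applying \eqref{cut} to $\tilde f$ with $\ell=\rho/2$ gives $\int_{|x|>\rho}|\nabla\tilde f|^p\le C(D(f)+\Theta(\rho))$. On $\Sigma$ we have $|f'|^p\le2b+C|Z'|^p$. Together with \eqref{super} and \eqref{W}, this bounds the integral in \eqref{ta}.

If $p<n$, the bound for $f(\rho)=\int_\rho^\infty|f'|$ follows by H\"older's inequality. If $p\ge n$, then $\bar q<p_*$ and we may assume $f(\rho)\ge2Z(\rho/2)$. In that case $f(\rho)^{\bar q-p}\ge c\rho^{-p}$. The last term of \eqref{super}, restricted to $\rho/2<|x|<\rho$, then gives $D(f)\ge c\rho^nf(\rho)^{\bar q}\ge c\rho^{n-p}f(\rho)^p$.

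\emph{Proof of \eqref{tb}.} Now take $A$ small, with $Z(a)\le a$, and let $\Sigma=\{|x|>a,\ f<Z\}$. The last term of \eqref{ibp} is at least $cA^{p-1}\int_\Sigma W^{q-1}(Z-f)$, while
\[
V(\tilde f)-V(f)\le\nu qA^{q-1}\int_\Sigma W^{q-1}(Z-f).
\]
For a fixed small $A$ we get $D(f)\ge D(\tilde f)+K^p\int_\Sigma b\ge K^p\int_\Sigma b$.

Suppose that $f(\rho)\le\eta W(\rho)$ for a small constant $\eta$. Then $\Sigma$ contains the annulus $\rho<|x|<2\rho$. Since $b\ge(p-1)|Z'|^p-p|Z'|^{p-1}|f'|$,
\[
\int_\Sigma b\ge cA^p\Theta(\rho)-CA^{p-1}\psi(\rho)f(\rho)\ge(cA^p-CA^{p-1}\eta)\Theta(\rho).
\]
For $\eta$ small enough this proves \eqref{tb}. If $f(\rho)>\eta W(\rho)$, then \eqref{tb} is immediate.

\emph{Proof of \eqref{tc}.} By H\"older's inequality and \eqref{ta} at radius $k\rho$,
\[
\rho^{n-p}f(\rho)^p\le C_k\Big(D(f)+\int_{\rho<|x|<k\rho}|\nabla f|^p\Big)+C\rho^{n-p}W(k\rho)^p .
\]
Insert this in \eqref{tb}. By \eqref{W}, $W(k\rho)/W(\rho)\to0$ uniformly in $\rho$ as $k\to\infty$, so the last term is absorbed for large $k$.
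\end{proof}

For $L\ge2$ define
\[
J_\kappa(L)=L^{-\kappa}\int_1^L\Theta(\rho)\rho^{\kappa-1}d\rho .
\]
Write $|x|^\kappa=\kappa\int_0^{|x|}\rho^{\kappa-1}d\rho$. Use \eqref{ta} for $\rho\ge2\rho_0$, and $K^pE(f)\le D(f)+1+\nu$ for smaller $\rho$. This gives, with $C$ depending also on $\kappa$,
\begin{equation}\label{moment}
\int_{B_L}|\nabla f|^p\Big(\frac{|x|}L\Big)^\kappa\le C\big(D(f)+J_\kappa(L)\big),\qquad f\in\cC .
\end{equation}

\step{Third step: symmetrization.}
Assume $(P_\kappa)$, and fix $\tau\in T_\kappa$ and $\varepsilon\in(0,\frac12)$. Multiplying $g$ by a constant does not change $\cA(M)$. We may therefore assume that $\mathrm{vol}(M)>\omega_n$ and $j(\rho)^p\ge1-\varepsilon\rho^\kappa$ on $(0,1]$. Below, $c$ and $C$ are independent of $\varepsilon$ and $M$, while $C_*$ may depend on both.

By density it suffices to consider Lipschitz functions $u\ge0$. Put
\[
G=1-\Big(\frac{K\|\nabla u\|_p}{N(u)}\Big)^p,\qquad t=\frac{\|u\|_p}{N(u)} .
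\]
Inequality \eqref{I} follows from $G\le C_*t^\tau$. Since $G\le1$, we may assume that $G>0$ and that $t$ is small, depending on $\varepsilon$ and $M$.

Multiply $u$ by a constant and replace $g$ by $L^2g$, so that $\int u^q=\int u^r=1$. In the new metric,
\[
D(u)=-G,\qquad E(u)<K^{-p},\qquad\|u\|_p=Lt .
\]
We claim that $L$ is as large as we wish when $t$ is small. Suppose that $L\le L_0$. In the metric $g$ we have $\|u\|_q/\|u\|_r=L^{n/r-n/q}$, so $K\|\nabla u\|_p<N(u)\le C_0\|u\|_r$, with $C_0$ depending on $L_0$. The compact embedding $W^{1,p}(M)\subset L^r(M)$ then bounds $\|u\|_r$ by a multiple of $\|u\|_p$. Hence $t$ is bounded below, which proves the claim.

Let $w$ be the radial nonincreasing function on $\R^n$ equimeasurable with $u$, so that $V(w)=V(u)$. The P\'olya--Szeg\H o inequality with profile, a consequence of the coarea formula (see \cite{Ma,MNQ}), states that
\begin{equation}\label{PS}
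\int_{B_L}|\nabla w|^p\,j(|x|/L)^p\le E(u).
\end{equation}
The boundary value $m=w(L)$ satisfies $m\le(\omega_nL^n)^{-1/q}$, so it is small. It also satisfies $m^pL^{n-p}\le Ct^p$.

We now fix $a$. Take $r'\in(r,p^*)$. By \eqref{PS} and \eqref{GN} with $r'$ in place of $r$, we have $\|(w-m)_+\|_{r'}\le C$. Let $s_0^{r-q}=\frac12$. Since $\int w^q=\int w^r=1$ and $m\le s_0/2$,
\[
\tfrac12\le\int_{w>s_0}w^r\le2^r\int_{w>s_0}(w-m)^r\le C|\{w>s_0\}|^{1-r/r'} .
\]
Hence $w(a)\ge2a$ for some $a\in(0,1)$ depending only on $n,p,q,r$. We use this $a$ in the second step. In particular $\|u\|_p\ge c$, that is,
\begin{equation}\label{Lt}
L^{-1}\le Ct .
\end{equation}

We construct $f\in\cC$, supported in $\overline{B_L}$, with $f\le w$ and
\begin{equation}\label{main}
G+D(f)\le C\varepsilon H+C_*t^\gamma,\qquad H=\int|\nabla f|^p\Big(\frac{|x|}L\Big)^\kappa .
\end{equation}

\emph{Case $\bar q\le p_*$ or $\gamma=p$.} Let $f=w-m(2|x|/L-1)_+$ on $B_L$. Then $|\nabla f|\ge|\nabla w|$ on $B_L$, with equality on $B_{L/2}$. By Young's inequality,
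\begin{equation}\label{young}
E(f)\le\int_{B_L}|\nabla w|^p+\varepsilon\int_{B_L\setminus B_{L/2}}|\nabla w|^p+C_\varepsilon m^pL^{n-p},
\end{equation}
where $C_\varepsilon$ depends only on $n,p,\varepsilon$. By \eqref{lower}, $V(f)\le V(w)-cm^{\bar q}L^n$. With \eqref{PS} we obtain
\[
G+D(f)\le C\varepsilon H+\big[C_\varepsilon m^pL^{n-p}-cm^{\bar q}L^n\big].
\]
The bracket is at most $C_*t^p$. Maximizing over $m$ shows that it is also at most $C_*L^{n-p\bar q/(\bar q-p)}$. By \eqref{Lt}, this gives \eqref{main}.

\emph{Case $q>p_*$ and $\gamma>p$.} Let $f=(w-m)_+$. Then $E(f)\le E(u)+\varepsilon H$. Lowering $w$ to $f$ outside $B_{\rho_0}$ decreases $V$ by at least $cm^qL^n$, by \eqref{lower}. Lowering it inside $B_{\rho_0}$ increases $V$ by at most $Cm\int_{B_{\rho_0}}w^{r-1}\le Cm$. Thus
\[
G+D(f)\le C\varepsilon H+\big[Cm-cm^qL^n\big].
\]
The bracket is at most $CL^{-n/(q-1)}\le Ct^{n/(q-1)}$. Since $p<n$, it is also at most $Cm\le CtL^{1-n/p}\le Ct^{n/p}$. Again \eqref{main} follows.

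\step{Conclusion.}
We claim that
\begin{equation}\label{claim}
J_\kappa(L)\le C\big(D(f)+t^\tau\big).
\end{equation}
Given this, \eqref{moment}, \eqref{main} and $\tau\le\gamma$ yield $G+D(f)\le C\varepsilon D(f)+C_*t^\tau$. Choosing $\varepsilon\le1/C$ at the outset gives $G\le C_*t^\tau$, which proves \eqref{goal}. With (E1) and (E2) excluded, three cases remain.

\emph{(i) $\beta>p$, or $\beta=p>\kappa$.} Here $\tau\le\min\{\gamma,\kappa\}$ and $\gamma\le\beta$. If $\beta\ne\kappa$, then \eqref{Theta} gives $J_\kappa(L)\le CL^{-\min\{\beta,\kappa\}}$. If $\beta=\kappa$ and $q=p_*$, then $J_\kappa(L)\le CL^{-\kappa}$, because $\kappa>1$. If $\beta=\kappa$ and $q>p_*$, then $J_\kappa(L)\le CL^{-\kappa}\log L$ and $\gamma<\kappa$. In each case $J_\kappa(L)\le CL^{-\tau}\le Ct^\tau$.

\emph{(ii) $\beta\le p$ and $\beta<\kappa$, or $\beta=p=\kappa$.} Here $q>p$ and $\tau\le p$. If $\beta<\kappa$, then $J_\kappa(L)\le C\Theta(L)$. So in both situations, by \eqref{tb},
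\[
J_\kappa(L)\le CL^{-p}\int_{2\rho_0}^L\Theta(\rho)\rho^{p-1}d\rho\le C\Big(D(f)+L^{-p}\int f^p\Big)\le C\big(D(f)+t^p\big).
\]

\emph{(iii) $\kappa<\beta<p$.} Let $\beta'=\beta$ if $q\ne p_*$, and let $\beta'\in(\beta,p)$ be arbitrary if $q=p_*$. It suffices to treat $\frac1\tau=\frac1\kappa+\frac1p-\frac1{\beta'}$. We have $J_\kappa(L)\le CL^{-\kappa}$ and $\Theta(\rho)\ge c\rho^{-\beta'}$. Apply \eqref{tb} at $\ell=L^{\kappa/\beta'}$, and use $\omega_n\ell^nf(\ell)^p\le L^pt^p$:
\[
L^{-\kappa}\le C\Theta(\ell)\le CD(f)+C(L/\ell)^pt^p .
\]
Either $L^{-\kappa}\le2CD(f)$, or $L^{-\kappa}\le2C(L/\ell)^pt^p$. The second alternative reads $L^{-p\kappa/\tau}\le2Ct^p$, so it gives $L^{-\kappa}\le Ct^\tau$. This proves \eqref{claim} and Theorem \ref{valid}. \qed

\section{Proof of Theorem \ref{sharp}}

In this section constants may depend on $M$, and $\tau$ is an admissible power.

\step{First step: test functions.}
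Inequality \eqref{GN} has a radial nonincreasing extremal $U$ with $\int U^q=\int U^r=1$. Indeed, a symmetrized extremizing sequence with this normalization is bounded in $W^{1,p}_{\rm loc}$ and bounded above by $C|x|^{-n/q}$. It therefore has a subsequence converging in $L^r$, and the limit is extremal by lower semicontinuity.

We have $D(U)=0$, and $U\in\cC$ for small $a$. By Lemma \ref{tail}, $U\le CW$ outside $B_{2\rho_0}$. If $q>p$, then for $\rho\ge2\rho_0$ we also have
\begin{equation}\label{U}
U(\rho)\ge cW(\rho),\qquad\int_{\rho<|x|<k\rho}|\nabla U|^p\ge c\Theta(\rho).
\end{equation}
For $2\le\ell\le CL$, the quantity $t_\ell=L^{-1}\|U\|_{L^p(B_\ell)}$ satisfies $t_\ell^p\le CL^{-p}\int_1^\ell\Theta(\rho)\rho^{p-1}d\rho$. Hence, as $L\to\infty$,
\begin{equation}\label{tl}
t_\ell\le L^{-\min\{1,\beta/p\}+o(1)};\qquad t_\ell\le C/L\ \text{ if }\beta>p;\qquad t_\ell^p\le C(\ell/L)^p\Theta(\ell)\ \text{ if }\beta<p .
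\end{equation}

Fix $x_0\in M$. Let $v(s)$ be the volume of the $g$-ball of radius $s$ about $x_0$. Define $\varrho(s)$ by $\omega_n\varrho^n=v(s)$, and regard $\zeta=d\varrho/ds$ as a function of $\varrho$. Let $\omega_nR^n$ be the volume of $(M,L^2g)$, so that $R\asymp L$. For a radial function $f$ on $B_R$, put $\hat f(x)=f\big(L\varrho(d_g(x,x_0))\big)$. On $(M,L^2g)$ this function is equimeasurable with $f$, and
\[
E(\hat f)=\int_{B_R}|\nabla f|^p\,\zeta(|x|/L)^p .
\]
If $\Ric\ge-(n-1)\lambda^2$, the Bishop--Gromov theorem gives, for bounded $\lambda s$,
\begin{equation}\label{BG}
\zeta\le(1+C\lambda^2s^2)\,\varrho/s,\qquad\varrho/s\le1+C\lambda^2s^2 .
\end{equation}
So $\zeta\le1+C\varrho^2$ on every closed manifold, and $\zeta\le1$ if $\Ric\ge0$.

Suppose that functions $u_L$ on $(M,L^2g)$ satisfy $\|u_L\|_q\to1$, $\|u_L\|_r\to1$ and $D(u_L)\le-\Gamma<0$. Then \eqref{AG} and \eqref{I} imply
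\begin{equation}\label{nec}
\Gamma\le Ct^\tau,\qquad\text{where }t=\|u_L\|_p/L .
\end{equation}

\step{Second step: the obstruction from curvature.}
Assume that $\beta\ge\kappa$ and that $\zeta^p\le1-c\varrho^\kappa$ for $\varrho\le\delta$. We show that
\begin{equation}\label{loc}
\frac1\tau\ge\frac1\kappa-\Big(\frac1\beta-\frac1p\Big)_+,\quad\text{with strict inequality in cases (E1)--(E3).}
\end{equation}
In those three cases the right side equals $1/\tau_\kappa$.

For $2\rho_0\le\ell\le\delta L/2$, the cut-off function $U_\ell$ satisfies, by \eqref{cut},
\[
D(\widehat{U_\ell})\le C\Theta(\ell)-cL^{-\kappa}\int_{B_\ell}|\nabla U|^p|x|^\kappa .
\]
Take first $\ell=\delta L/2$. The last term has size at least $cJ_\kappa(L)$. This is clear if $\beta>\kappa$, and follows from \eqref{U} if $\beta=\kappa$. Since $\Theta(L)=o(J_\kappa(L))$, we may take $\Gamma=cJ_\kappa(L)\ge cL^{-\kappa}$. Now \eqref{nec} and \eqref{tl} give the following.
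\begin{itemize}
\item If $\beta\ge p$, then $\tau\le\kappa$.
\item In case (E2), $\Gamma\ge cL^{-\kappa}\log L$ and $t\le C/L$, so $\tau<\kappa$.
\item In case (E1), $t^p\le C\Theta(L)=o(\Gamma)$, so $\tau<p$.
\end{itemize}
If $\kappa<\beta<p$, take instead $\ell=AL^{\kappa/\beta}$ with $A$ large and fixed. Then $\Gamma=cL^{-\kappa}$ is allowed, and
\[
t^p\le C(\ell/L)^p\Theta(\ell)\le CL^{-p\kappa/\tau_\kappa}.
\]
So $\tau\le\tau_\kappa$. If $q=p_*$, the logarithm in \eqref{Theta} gives $t^p=o(L^{-p\kappa/\tau_\kappa})$, so $\tau<\tau_\kappa$. This proves \eqref{loc}.

\step{Third step: the obstruction from finite volume.}
Let $q>p$, and let $u_L$ be the transplant of $(U+m)|_{B_R}$, where $m\ge0$ is a constant. Write $\chi$ for the indicator function of $B_R$. By \eqref{lower} we have $V(U\chi)\le V(U)$. With \eqref{U} and \eqref{moment}, this gives
\begin{equation}\label{fin}
D(u_L)\le-c\Theta(L)+\big[V((U+m)\chi)-V(U\chi)\big]+\mathcal E .
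\end{equation}
Here $\mathcal E=0$ if $\Ric\ge0$, and $\mathcal E\le CJ_2(L)$ in general. Also $t\le t_R+CmL^{n/p-1}$.

If $\Ric\ge0$, take $m=0$. Then \eqref{nec} and \eqref{tl} give
\begin{equation}\label{ric}
\tau\le\max\{p,\beta\}.
\end{equation}

Now let $q>p_*$, with $M$ arbitrary. The positive function $U$ minimizes $D$, and its Euler--Lagrange equation integrates to
\[
pK^pn\omega_n\rho^{n-1}|U'(\rho)|^{p-1}=\int_{B_\rho}\big(\mu rU^{r-1}-\nu qU^{q-1}\big).
\]
The right side converges as $\rho\to\infty$, because $U\le C\rho^{-\beta}$ and $\beta(q-1)>n$. Its limit is positive, because $U\ge c\rho^{-\beta}$. For every $\eta>0$ we have
\[
(U+m)^r\ge U^r+rmU^{r-1},\qquad(U+m)^q\le U^q+(1+\eta)qmU^{q-1}+C_\eta m^q .
\]
Fix $\eta$ small. For large $L$ and small $m$, the bracket in \eqref{fin} is then at most $-cm+Cm^qL^n$. We make two choices of $m$.
\begin{itemize}
\item Suppose that $\beta>p$, so that $\gamma=\max\{\frac np,\frac n{q-1}\}<\beta$. Suppose also that $\gamma<2$ or $\Ric\ge0$. Take $m=\eta'L^{-\gamma}$ with $\eta'$ small. Then $\mathcal E=o(m)$, $\Gamma=cL^{-\gamma}$ and $t\le C/L$. Hence $\tau\le\gamma$.
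\item Suppose that $\beta\le p$ and $\beta<2$, so that $\gamma=p$ and $\mathcal E\le CL^{-\beta}$. Take $m=AL^{-\beta}$ with $A$ large. Then $m^qL^n=o(m)$, $\Gamma=cL^{-\beta}$ and $t\le L^{-\beta/p+o(1)}$. Hence $\tau\le\gamma$.
\end{itemize}

\step{Conclusion.}
Part (c) is empty for $q\le p$. For $q>p$ it follows from \eqref{ric} and the first choice of $m$.

For (a), choose $x_0$ with $\Scal(x_0)>0$. By \eqref{gray}, $\zeta^p\le1-c\varrho^2$ near $0$. If $\beta\ge2$, then \eqref{loc} gives $\tau\in T_2$, unless $q>p_*$, $\beta>p$ and $\gamma<2$. That case is covered by the first choice of $m$. If $\beta<2$, then $T_2=(0,\gamma]$. The bound $\tau\le\gamma$ comes from the two choices of $m$ when $q>p_*$, and from (c) when $q\le p_*$. The reverse inclusion is Theorem \ref{valid}(a).

For (b), multiply the length of the Hopf fibres of the unit sphere $\mathbb S^3$ by $2$. The resulting Berger metric is scalar-flat, with Ricci eigenvalues $-4,-4,8$, and $|\mathrm{Rm}_g|^2=4|\Ric|^2$. On its product with a flat $(n-3)$-torus, the $s^4$ coefficient in \eqref{gray} is therefore negative. So $\zeta^p\le1-c\varrho^4$ near $0$, and \eqref{loc} holds with $\kappa=4$ whenever $\beta\ge4$. On a flat $n$-torus, $\tau\le\gamma$ by (c). A power admissible on both manifolds thus lies in $T_4$. \qed

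\section{Proof of Theorem \ref{global}}

Here $n=2$, $\Theta(\rho)\asymp\rho^{-\beta}$ and $J_2(L)\asymp L^{-\beta}$. The constants $c,C$ depend only on $p,q,r$. We will fix a large number $\Lambda\ge2k$.

\step{Small systole.}
Let $\lambda$ be the systole. Rescale so that the systole is $1$ and the curvature is $-\lambda^2$, and take $x_0$ on a shortest closed geodesic. By the collar lemma, the pointed surfaces converge to the flat cylinder of circumference $1$ as $\lambda\to0$. So for small $\lambda$, the radius $s$ stays bounded on the range $\varrho\le2\Lambda$, and $s\le C\varrho$ for $\varrho\le2$. On the same range, $\pi\varrho^2\le2\lambda^{-1}\sinh(\lambda s)\le3s$. By \eqref{BG},
\[
\zeta\le1+C\lambda^2\varrho^2\ \text{ for }\varrho\le2,\qquad\zeta\le\tfrac12\ \text{ for }2\le\varrho\le2\Lambda .
\]
Take $\ell=\Lambda L$. By \eqref{cut}, \eqref{moment} and \eqref{U},
\[
D(\widehat{U_\ell})\le\big(C\Lambda^{-\beta}+C\lambda^2-c\big)L^{-\beta}.
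\]
Choose $\Lambda$ large and then $\lambda$ small, so that the coefficient is negative. Then \eqref{nec} and \eqref{tl} give $\tau\le\max\{p,\beta\}=\gamma$. The converse is Theorem \ref{valid}(c).

\step{Large systole.}
If the systole is large in terms of $\Lambda$, then
\[
I_M(v)\ge\sqrt{4\pi v+v^2}\qquad\text{for }v\le\pi\Lambda^2 .
\]
Indeed, the boundary curves of a smooth domain violating this are shorter than the systole. They therefore bound discs, which lift to the hyperbolic plane and have area at most their perimeter. The complement of the outermost discs is connected, and its area exceeds $v$ because $M$ has large area. So the domain lies in the union of these discs. The hyperbolic isoperimetric inequality and the subadditivity of $\sqrt{4\pi v+v^2}$ now give a contradiction.

Multiply the metric by $\Lambda^{-2}$. Then $j\ge1$ on $(0,1]$, and $j^p\ge1+c_0$ on $[1/\Lambda,1]$, where $c_0=(5/4)^{p/2}-1$. Suppose that $G>0$ and $t$ is small. Repeat the third step of Section 2 with the first choice of $f$ and with $\varepsilon=\min\{c_0,\frac14\}$. The term of \eqref{young} on $B_L\setminus B_{L/2}$ is absorbed by the surplus in \eqref{PS}, and we get
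\[
G+D(f)+K^pc_0\int_{L/\Lambda<|x|<L/2}|\nabla f|^p\le Cm^pL^{2-p}-cm^qL^2\le CL^{-\beta}.
\]
By \eqref{tc} at $\rho=L/\Lambda$, the left side is at least $c\Lambda^\beta L^{-\beta}$. This is impossible if $\Lambda$ was chosen large enough. Hence $G>0$ forces $t\ge t_0$ for some $t_0>0$. It follows that $G\le(t/t_0)^\tau$ for every $\tau>0$, so every power is admissible. \qed

\end{document}
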